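\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}

\numberwithin{equation}{subsection}

\newcommand{\ra}{\rightarrow}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A Short Proof of the Kim-Sato Theorems on Configuration Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Sato compactified the spaces of $n$ labeled points, distinct or
not, in the complement of a nonsingular subvariety of a nonsingular
variety. We prove their two main theorems by a single induction, in which
the space and its universal family are blown up together. The inductive
step is one computation in the charts of a blowup, and no result on
building sets or wonderful compactifications is used.
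\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Fix a connected nonsingular complex variety $X$ of dimension
$d\ge 1$ and a nonsingular closed subvariety $D\ne X$ with irreducible
components $D_c$, $c\in C$. This note gives an elementary proof of the
basic properties of two spaces introduced by Kim and Sato \cite{KS}:

\begin{itemize}
\item the space $X_D^{[n]}$, in which $n$ labeled points are kept off $D$;
\item the space $X_D[n]$, in which they are also kept apart from one another.
\end{itemize}

We recall the definitions. Put $N=\{1,\dots,n\}$. For a nonempty
$S\subset N$, and for $I\subset N$ with $|I|\ge 2$, put
\[
D_{c,S}=\{x\in X^n \mid x_i\in D_c \text{ for } i\in S\},\qquad
\Delta_I=\{x\in X^n \mid x_i=x_j \text{ for } i,j\in I\}.
\]
Let $U=(X\setminus D)^n$ and $U^\circ=U\setminus\bigcup_I\Delta_I$.

\begin{itemize}
\item $X_D^{[n]}$ is the closure of $U$ in
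$X^n\times\prod_{c,S}\Bl_{D_{c,S}}X^n$.
\item $X_D[n]$ is the closure of $U^\circ$ in
$X_D^{[n]}\times\prod_I\Bl_{\widetilde\Delta_I}X_D^{[n]}$, the center
$\widetilde\Delta_I$ being the proper transform of $\Delta_I$.
\end{itemize}

The results to be proved are Theorems 1 and 2 of \cite{KS}.

\begin{Thm}\label{D}
\begin{enumerate}
\item $X_D^{[n]}$ is a nonsingular variety.
\item It carries a flat family $X_D^{[n]+}\ra X_D^{[n]}$ whose fibers are
stable degenerations of $X$, each with $n$ labeled smooth points off $D$.
\item The complement of $U$ is the union of nonsingular irreducible
divisors $\widetilde D_{c,S}$, one for each $D_{c,S}$, and every
collection of them meets transversally.
\item Such a collection has a common point exactly when any two of its
members $\widetilde D_{c,S}$, $\widetilde D_{c',S'}$ satisfy the following:
\begin{itemize}
\item $S\cap S'=\emptyset$, if $c\ne c'$;
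\item $S\subset S'$ or $S'\subset S$, if $c=c'$.
\end{itemize}
\end{enumerate}
\end{Thm}

\begin{Thm}\label{Delta}
\begin{enumerate}
\item $X_D[n]$ is a nonsingular variety.
\item It carries a flat family $X_D[n]^+\ra X_D[n]$ whose fibers are
stable degenerations of $X$, each with $n$ {\em distinct} labeled smooth
points off $D$.
\item The complement of $U^\circ$ is the union of nonsingular irreducible
divisors $\widetilde D_{c,S}$ and $\widetilde\Delta_I$, one for each
$D_{c,S}$ and each $\Delta_I$, and every collection of them meets
transversally.
\item Such a collection has a common point exactly when its members
satisfy the following:
\begin{itemize}
\item any two $\widetilde D_{c,S}$, $\widetilde D_{c',S'}$ are as in
Theorem \ref{D} (4);
\item for $\widetilde\Delta_I$ and $\widetilde\Delta_{I'}$, the sets $I$,
$I'$ are disjoint or one contains the other;
\item for $\widetilde D_{c,S}$ and $\widetilde\Delta_I$, either
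$S\cap I=\emptyset$ or $I\subset S$.
\end{itemize}
\end{enumerate}
\end{Thm}

The case $D=\emptyset$ is due to Fulton and MacPherson \cite{FM}; it is
reproved here, not assumed. The terms in parts (2) are defined in
subsection \ref{stable}. If $D$ is not complete, the word ``stable''
needs a convention, without which parts (2) are false; see Remark
\ref{units}.

\medskip

The proof in \cite{KS} rests on L. Li's theorem on wonderful
compactifications \cite{Li}, which extends \cite{DP, MP} and is proved by
following a whole arrangement of subvarieties through a sequence of
blowups. The $D_{c,S}$ and $\Delta_I$ together do not form a building
set. So that theorem is applied first to $X^n$, then to $X_D^{[n]}$, and
for Theorem \ref{Delta} (4) once more to a boundary stratum, each time
with a new building set. The families are constructed afterwards. When
$D$ is a divisor there are other approaches. Abramovich and Fantechi
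\cite{AF} obtain $X_D^{[n]}$ from the stack of expansions and moduli of
weighted stable maps, and Mok \cite{Mok} uses logarithmic geometry to
treat both spaces for normal crossing divisors.

\medskip

Here the family is present from the start. Each center is the locus where
some of its sections meet one another or $D$, and the induction
hypothesis says that the equations of these loci are independent. A
blowup divides some of the equations by a common factor, and this
preserves the hypothesis (Proposition \ref{step}). All parts of both
theorems follow from that computation. We use only textbook facts on
blowups and smooth morphisms.

\medskip

Several ingredients are borrowed. The description of $\widetilde\Delta_I$
as a locus where sections agree occurs in the proof of
\cite[Proposition 4]{KS}; we turn it into the definition of the centers.
The rescaled coordinates are the screens of \cite{FM}, and the
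degenerations are those of \cite{FM} and J. Li \cite{JLi}. That linear
local models survive blowups is a theme of \cite{DP, MP} and of
\cite[Lemma 5]{KS}. Changing a space and its family one collision at a
time is familiar from wall crossing for weighted points on curves
\cite{Ha, AG}, and in higher dimension from Routis \cite{Ro}, who relies
on \cite{Li}, and Nesterov \cite{Ne}. The contribution of this note is the
induction hypothesis of subsection \ref{marked} and the proof it yields.

\subsection{Notation}\label{notation}
\begin{itemize}
\item A {\em label} is an element of $N\sqcup C$. A {\em cluster} is a set
of two or more labels, at most one of which lies in $C$. It is of the
{\em first kind} if it has the form $S\cup\{c\}$, and of the {\em second
kind} if it is a set $I\subset N$. We write $V^0_{S\cup\{c\}}=D_{c,S}$ and
$V^0_I=\Delta_I$.

\item A set of clusters is {\em nested} if any two of them are disjoint or
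one contains the other. The conditions in parts (4) say precisely that the
clusters $S\cup\{c\}$ and $I$ are nested.

\item Under a blowup, the {\em transform} of an irreducible subvariety is
its preimage if it lies in the center, and its proper transform otherwise.
As in \cite{KS}, a tilde denotes an iterated transform.

\item Let $Y\ra M$ be a birational morphism of varieties and $Z\subsetneq M$
a closed subscheme. Suppose that $\mathcal I_Z\cO_Y$ is the product of an
invertible ideal and the ideal $\mathcal I_V$ of a subscheme $V$. Then
\begin{equation}\label{graph}
\Bl_VY \text{ is the closure of the graph of } Y\dashrightarrow \Bl_ZM.
\end{equation}
Indeed, the blowup of an ideal $(g_0,\dots,g_r)$ is the closure of the
graph of $[g_0:\dots:g_r]$, and a common factor does not change this map.

\item Points are closed points. Functions are {\em independent at $p$} if
their differentials at $p$ are linearly independent.
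\end{itemize}

\section{Proof of Main Theorems}

\subsection{Marked Families}\label{marked}

A {\em marked family} over a nonsingular variety $Y$ consists of a proper
morphism $W\ra Y\times X$ and a closed subscheme $\Sigma_a\subset W$ for
each label $a$, such that:

\begin{itemize}
\item the projection $\pi:W\ra Y$ is smooth of relative dimension $d$
along every $\Sigma_a$;
\item for $i\in N$, $\Sigma_i$ is the image of a section $\sigma_i$ of $\pi$;
\item for $c\in C$, $\Sigma_c$ maps isomorphically onto $Y\times D_c$.
\end{itemize}

In each cluster $A$ choose a {\em base label} $o$, taking $o=c$ if $A$
contains some $c\in C$. Define a closed subscheme of $Y$ by
\[ V_A=\bigcap_{i\in A\setminus\{o\}}\sigma_i^{-1}(\Sigma_o). \]
Thus $V_{S\cup\{c\}}$ is the locus where the $\sigma_i$, $i\in S$, land in
$\Sigma_c$, and $V_I$ is the locus where the $\sigma_i$, $i\in I$, agree.
If $A$ is a set of labels containing two elements of $C$, put
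$V_A=\emptyset$. Since the $\Sigma_c$ are disjoint, we have
\begin{equation}\label{union}
V_A\cap V_B\subset V_{A\cup B}\qquad\text{for clusters $A$, $B$ with } A\cap B\ne\emptyset .
\end{equation}

Let $p\in Y$. Divide $N$ into {\em groups}, putting $i$ and $j$ together
when $\sigma_i(p)=\sigma_j(p)$. In each group choose a {\em leader} $j$,
and choose {\em fiber coordinates} near $\sigma_j(p)$, that is, a vector
$\xi$ of $d$ functions for which $(\pi,\xi)$ is \'etale over
$Y\times\CC^d$. If $\sigma_j(p)\in\Sigma_c$, take $\xi=(y,z)$, where the
entries of $z$ generate the ideal of $\Sigma_c$. For $i$ in the group write
$\xi_i=\xi\circ\sigma_i$, and likewise $y_i$ and $z_i$. If $V_I$ passes
through $p$, it is defined there by the entries of $\xi_i-\xi_{i'}$ for
$i,i'\in I$. If $V_{S\cup\{c\}}$ does, it is defined by the entries of $z_i$
for $i\in S$.

Now let $\cE$ be a finite collection of divisors on $Y$. Form the list
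$\Phi_p$ of the following functions:

\begin{enumerate}
\item[(a)] a local equation of each member of $\cE$ through $p$;
\item[(b)] the entries of $\xi_i-\xi_j$, for each leader $j$ and each
other member $i$ of its group;
\item[(c)] the entries of $z_j$, for each leader $j$ with $\sigma_j(p)$ on
some $\Sigma_c$.
\end{enumerate}

We call the family, together with $\cE$, {\em transversal} if $\Phi_p$ is
independent at $p$ for every $p\in Y$. The choices do not matter. Indeed,
they do not affect the length of $\Phi_p$, nor the ideal it generates,
which is the ideal of the intersection of all the $V_A$ and all the
members of $\cE$ through $p$.

In a transversal family the members of $\cE$ are nonsingular and meet
transversally. Each $V_A$ is locally defined by linearly independent
combinations of the functions (b) and (c). Hence it is nonsingular, and
none of its components lies in a member of $\cE$.

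\medskip

Call a cluster $A$ {\em saturated} if $V_A\ne\emptyset$ and $V_B=\emptyset$
for all clusters $B\supsetneq A$. By \eqref{union}, a saturated $A$ has the
following property:
\begin{equation}\label{dichotomy}
\text{if } V_A\cap V_B\ne\emptyset, \text{ then } B\subset A \text{ or } B\cap A=\emptyset .
\end{equation}
Given a transversal family and a saturated $A$ with base label $o$, put
\[
Y'=\Bl_{V_A}Y,\qquad W'=\Bl_{\Sigma_o\times_YE}\,(W\times_YY'),
\]
where $E\subset Y'$ is the exceptional divisor. Let $\Sigma'_a$ be the
proper transform of $\Sigma_a\times_YY'$. Let $\cE'$ consist of $E$ and the
preimages of the members of $\cE$.

\begin{Prop}\label{step}
\begin{enumerate}
\item $W'\ra Y'$ is a marked family, and with $\cE'$ it is transversal.
\item Each $V'_B$ maps into $V_B$, and $V'_A=\emptyset$.
\item Let $B$ be of the same kind as $A$. Then $\mathcal I_{V_B}\cO_{Y'}$
equals $\mathcal I_E\,\mathcal I_{V'_B}$ if $B\subset A$, and
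$\mathcal I_{V'_B}$ otherwise.
\item Let $p\in V_A$ and $\emptyset\ne G\subsetneq A$. There is a point
$q\in E$ over $p$ such that $q\in V'_B$ whenever $p\in V_B$ and $B$ is
contained in $G$ or disjoint from $G$.
\end{enumerate}
\end{Prop}

We first deduce the theorems. The proposition is proved in subsection
\ref{charts}.

\subsection{Inductive Construction and Proof of Parts (1) and (3)}\label{construction}

List the clusters of the first kind as $A_1,\dots,A_l$ and those of the
second kind as $A_{l+1},\dots,A_m$, each in order of decreasing
cardinality. Every cluster then precedes the clusters it properly contains.
Put
\[ U_k=X^n\setminus (V^0_{A_1}\cup\dots\cup V^0_{A_k}), \]
so that $U_l=U$ and $U_m=U^\circ$. A general point of $V^0_B$ lies on
$V^0_A$ only if $A\subset B$, or if $B$ is of the first kind and $A$ of the
second. Hence $V^0_{A_j}$ meets $U_k$ for $j>k$.

Start with $Y_0=X^n$, $W_0=X^n\times X$, $\sigma_i(x)=(x,x_i)$,
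$\Sigma_c=X^n\times D_c$ and $\cE=\emptyset$. Its loci $V_A$ are the $V_A^0$.
It is transversal: if the $\xi$ are pulled back from $X$, the entries of
$\xi_1,\dots,\xi_n$ are local coordinates on $X^n$.

Suppose that we have blown up for $A_1,\dots,A_k$ and obtained a transversal
family $W_k\ra Y_k$, with loci $V^k_A$ and divisors
$E_{A_1},\dots,E_{A_k}$, such that:

\begin{itemize}
\item $V^k_{A_j}=\emptyset$ for $j\le k$;
\item the complement of the divisors is $U_k$, and over $U_k$ the family is
the original one.
\end{itemize}

For $j>k$, the scheme $V^k_{A_j}$ is nonsingular and has no component
outside $U_k$. It is therefore the closure of $V^0_{A_j}\cap U_k$, that is,
{\em the proper transform of $V^0_{A_j}$}. In particular it is nonempty and
irreducible. So $A_{k+1}$ is saturated, and Proposition \ref{step} (1), (2)
gives a family $W_{k+1}\ra Y_{k+1}$ with the same properties for $k+1$.

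Next we identify $Y_l$ and $Y_m$. Let $k\le l$. By Proposition \ref{step}
(3), the ideal of $V^0_{A_k}$ generates on $Y_{k-1}$ an invertible multiple
of the ideal of $V^{k-1}_{A_k}$. By \eqref{graph}, $Y_k$ is the closure of
$U$ in $Y_{k-1}\times\Bl_{V^0_{A_k}}X^n$. Induction on $k$ gives
\[ Y_l=X_D^{[n]}. \]
On this space $V^l_I=\widetilde\Delta_I$. The same argument, applied to the
clusters of the second kind and starting from $Y_l$, gives
\[ Y_m=X_D[n]. \]

When $E_A$ first appears, it is a projective bundle over the proper
transform of $V_A^0$, and so it is irreducible. By transversality, no
component of its later preimages lies in a later exceptional divisor, so
these preimages are its proper transforms. Hence $E_A$ stays irreducible
and is the iterated transform $\widetilde D_{c,S}$ or $\widetilde\Delta_I$
of $V_A^0$. Parts (1) and (3) of both theorems now follow from the
transversality of the families over $Y_l$ and $Y_m$. \hfill$\Box$

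\subsection{Proof of Parts (4)}

Let $e=l$ or $e=m$, and let $\cT\subset\{A_1,\dots,A_e\}$. We must show that
the divisors $E_A\subset Y_e$, $A\in\cT$, have a common point if and only if
$\cT$ is nested.

\smallskip

($\Rightarrow$). Suppose that $A,B\in\cT$ meet and neither contains the
other. Let $A_1,\dots,A_k$ be the clusters that precede both. The union
$A\cup B$ either is one of these or contains two elements of $C$. So
$V^k_A\cap V^k_B=\emptyset$ by \eqref{union}. But $E_A$ maps into $V^k_A$
and $E_B$ into $V^k_B$, by Proposition \ref{step} (2). Hence
$E_A\cap E_B=\emptyset$.

\smallskip

($\Leftarrow$). We construct points $p_k\in Y_k$ that lie on $E_B$ for those
$B\in\cT$ which are among $A_1,\dots,A_k$, and on $V^k_B$ for the other
$B\in\cT$. Then $p_e$ is the required point.

The maximal members of $\cT$ are disjoint. For each of them choose a point
of $X$, taken in $D_c$ if the member contains $c$, and place there all the
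$x_i$ with $i$ in that member. Choose the other $x_i$ freely. This gives $p_0$.

Given $p_k$, put $A=A_{k+1}$. If $p_k\notin V^k_A$, then $A\notin\cT$, and we
take for $p_{k+1}$ the point over $p_k$. Suppose that $p_k\in V^k_A$. Let
$G$ be maximal among the members of $\cT$ properly contained in $A$; if there
are none, let $G$ consist of one label of $A$. By \eqref{dichotomy}, a member
of $\cT$ that comes after $A$ is disjoint from $A$ or properly contained in
it. As $\cT$ is nested, such a member is contained in $G$ or disjoint from
$G$. So Proposition \ref{step} (4) supplies $p_{k+1}\in E_A$. \hfill$\Box$

\subsection{Proof of Proposition \ref{step}}\label{charts}

Nothing changes outside $E$, so we work near a point $q\in E$ with image
$p\in V_A$. Put $\Sigma=\Sigma_o$. If $b\notin A$, then $\Sigma_b$ does not
meet $\Sigma$ over $p$; otherwise the cluster $\{o,b\}$ would contradict
\eqref{dichotomy}. Hence a group at $p$ is either {\em inner}, meaning that
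it is contained in $A$ and sits on $\Sigma$, or {\em outer}, meaning that it
is disjoint from $A$ and sits off $\Sigma$.

Near each point of $\Sigma$ over $p$, choose fiber coordinates $(y,z)$ such
that the entries of $z=(z^1,\dots,z^r)$ generate the ideal of $\Sigma$. If
$o\in N$, then there is no $y$ and $z_o=0$; in that case we let $o$ lead its
group, both at $p$ and at $q$.

\medskip

\noindent{\em The base.} Let $\mathbf z$ be the list of all entries of the
$z_i$, $i\in A\setminus\{o\}$. It generates the ideal of $V_A$. An
invertible linear substitution turns $\Phi_p$ into $\mathbf z$ together with
a list $\Psi$, which consists of the functions (a), the functions (b), (c)
of the outer groups, and the entries of the differences $y_i-y_j$ of the
inner groups.

These functions are part of a coordinate system at $p$, so the usual charts
of a blowup apply. Some member $s$ of $\mathbf z$ is a local equation of $E$
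at $q$. Write
\[ z_i=s\,z'_i,\qquad \mathbf z=s\,\mathbf z' . \]
The list $\mathbf z'$ is regular at $q$, and the member $\ell$ of
$\mathbf z'$ that corresponds to $s$ is the constant $1$. Moreover,
\begin{equation}\label{indep}
s,\ \ \mathbf z'\setminus\{\ell\},\ \ \Psi\quad\text{together are independent at } q.
\end{equation}
The fiber of $E$ over $p$ is a projective space, in which $q$ has
homogeneous coordinates $\mathbf z'(q)$.

\medskip

\noindent{\em The family.} The center $\Sigma\times_YE$ has ideal $(z,s)$.
Its blowup is covered by the chart
\begin{equation}\label{smoothchart}
z=s\,z',
\end{equation}
which is smooth over $Y'$ with fiber coordinates $(y,z')$, by the chart
\begin{equation}\label{nodechart}
z=u\,(1,w^2,\dots,w^r),\qquad s=uv,
\end{equation}
and by the analogues of the latter for $z^2,\dots,z^r$.

For $b\notin A$, the subscheme $\Sigma_b\times_YY'$ misses the center. For
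$a\in A$, the ideal $(z,s)$ restricts to $(s)$ on $\Sigma_a\times_YY'$, so
this subscheme lifts isomorphically into the chart \eqref{smoothchart}.
Thus $W'\ra Y'$ is a marked family. In that chart $\Sigma'_o$ is given by
$z'=0$, and the section $\sigma'_i$, for $i\in A\cap N$, has coordinates
$(y_i,z'_i)$.

\medskip

\noindent{\em Proof of (2), (3) and (4).} The map $W'\ra W$ carries
$\Sigma'_a$ into $\Sigma_a$, so $V'_B$ maps into $V_B$. If $B\cap A=\emptyset$
or $p\notin V_B$, then near $q$ the scheme $V'_B$ is the preimage of $V_B$.
By \eqref{dichotomy}, the remaining case is $B\subset A$ and $p\in V_B$.
Then $V'_B$ is defined near $q$ by the entries of
\begin{equation}\label{equations}
\begin{array}{lll}
z'_i & (i\in B\cap N), & \text{if $B$ is of the first kind;}\\[2pt]
y_i-y_j,\ \ z'_i-z'_j & (i,j\in B), & \text{if $B$ is of the second kind.}
\end{array}
\end{equation}
The same expressions without primes define $V_B$ near $p$.

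For $B=A$ these equations include $\ell=1$, which proves (2). If
$B\subset A$ is of the same kind as $A$, then $p\in V_B$ and no $y$ occurs in
\eqref{equations}. The old equations are then $s$ times the new ones, which
proves (3). For (4), one of the two sets $G$ and $A\setminus G$ contains $o$.
Choose $q$ over $p$ with $z'_i(q)=0$ for $i$ in that set and
$z'_i(q)=(1,0,\dots,0)$ for $i$ in the other. If $p\in V_B$ and $B$ lies in
one of the two sets, the equations \eqref{equations} vanish at $q$. The case
$B\cap A=\emptyset$ was settled above.

\medskip

\noindent{\em Proof of (1).} It remains to check that $\Phi_q$ is
independent. In passing from $p$ to $q$, the outer groups are unchanged and
each inner group is subdivided according to the values $z'_i(q)$. Using the
fiber coordinates $(y,z')$, we find that $\Phi_q$ consists of:

\begin{itemize}
\item the function $s$;
\item linearly independent combinations of the members of $\Psi$, namely
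the old functions (a), the functions of the outer groups, and the entries of
$y_i-y_j$ for the subdivided groups;
\item the entries of $z'_i-z'_j$ for the subdivided groups, and the entries
of $z'_j$ for those that sit on $\Sigma'_c$.
\end{itemize}

Regard the functions in the last item as linear forms in the symbols
$\mathbf z'$. They are linearly independent and all vanish at
$\mathbf z'(q)$. The form $\ell$ takes the value $1$ there, so it is not in
their span. Hence they remain linearly independent when their
$\ell$-terms are dropped, and dropping these constants does not change their
differentials. By \eqref{indep}, $\Phi_q$ is independent at $q$.
\hfill$\Box$

\section{Some more properties}

\subsection{Stable degenerations}\label{stable}

A {\em degeneration} of $X$ is a scheme $F$ over $X$, with a copy of each
$D_c$ in its smooth locus, that is obtained from $(X,D)$ by finitely many of
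the following moves. Let $Z$ be either the copy of some $D_c$ or a smooth
point off all the copies. Replace $F$ by its {\em expansion along $Z$},
\[
F'=\Bl_ZF\ \cup_{\PP(N_{Z/F})}\ \PP(N_{Z/F}\oplus\mathbf 1).
\]
If $Z$ was the copy of $D_c$, the zero section of
$N_{Z/F}\subset\PP(N_{Z/F}\oplus\mathbf 1)$ becomes the new copy. A point is
{\em off $D$} if it lies on none of the copies.

A degeneration with $n$ labeled smooth points is {\em stable} if the identity
is its only automorphism over $X$ that preserves the copies of the $D_c$ and
fixes the points. For complete $D$ this is the condition of \cite[3.1]{KS}.
If $D$ is not complete, we count only automorphisms that act by constant
scalars on the bundles added over the $D_c$, as in \cite[1.4]{AF}.

\begin{Prop}\label{fibers}
Let $0\le k\le m$.
\begin{enumerate}
\item $W_k$ is nonsingular and flat over $Y_k$. Its fibers are \'etale
locally nonsingular or of the form $uv=0$.
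\item The fiber over a point is obtained from $X$ by one expansion for each
divisor $E_A$ through that point, in the order of subsection
\ref{construction}. The expansion is along the copy of $D_c$ if $c\in A$, and
along a point if $A\subset N$. The $\Sigma_c$ cut out the copies of the $D_c$.
\item Every fiber, with the points given by the $\sigma_i$, is stable.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The chart \eqref{nodechart} is \'etale over the hypersurface $uv=s$ in
$Y'\times\CC^{d+1}$. Later centers lie in the smooth locus of the family, so
a point where the family is not smooth is affected only by base change. Under
base change $s$ remains a local equation of a nonsingular divisor. Thus each
point of $W_k$ either is a smooth point of $\pi$ or has a neighborhood \'etale
over such a hypersurface, which is nonsingular and flat over $Y_k$.

(2) Keep the notation of subsection \ref{charts}. Let $F$ and $F'$ be the
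fibers over $p$ and $q$, and let $Z=\Sigma\cap F$. Put $s=0$ in the charts.
The locus $v=0$ in \eqref{nodechart} is a chart of $\Bl_ZF$. The rest is the
fiber of the exceptional divisor, which is
$P=\PP(N_{Z/F}\oplus\mathbf 1)$ with homogeneous coordinates $[z:s]$. So $F'$
is the expansion of $F$ along $Z$, and $\Sigma'_o$ cuts out the zero section.

(3) This is clear for $k=0$, so we assume that $F$ is stable and prove that
$F'$ is. The points labeled by $A\cap N$ are smooth points of $F'$ on $P$.
Since $\ell=1$, one of them is off the zero section.

Let $\phi$ be an automorphism of $F'$ as in the definition. It fixes those
points, so it preserves $P$, and hence also $\Bl_ZF$. As $Z\ra X$ is
injective, $\phi$ preserves each fiber of $P\ra Z$, and hence each fiber of
$\rho:\Bl_ZF\ra F$ over $Z$. Now $\rho$ is proper and surjective, and
$\rho_*\cO=\cO$ because $F$ is smooth along $Z$. So $\phi$ descends to an
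automorphism of $F$ over $X$ that fixes $Z$ pointwise. This automorphism
preserves the copies of the $D_c$ and fixes the labeled points, so it is the
identity.

Therefore $\phi$ fixes $\Bl_ZF$ pointwise. On each fiber of $P\ra Z$ it fixes
the origin and every point at infinity, so on $P$ it is multiplication by an
invertible function $\lambda$ on $Z$. This function is constant, because $Z$
is complete and connected, or else by our convention. A labeled point off the
zero section forces $\lambda=1$.
\end{proof}

\noindent{\em Proof of parts (2) of Theorems \ref{D} and \ref{Delta}.} Take
$X_D^{[n]+}=W_l$ and $X_D[n]^+=W_m$, and apply Proposition \ref{fibers}. In
both families every $V_{\{i,c\}}$ is empty, so the points are off $D$. In the
second every $V_{\{i,j\}}$ is empty too, so the points are distinct.
\hfill$\Box$

\medskip

Proposition \ref{fibers} (2) also gives the descriptions in \cite[3.1]{KS}.
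The general fiber over $\widetilde D_{c,S}$ is the expansion of $X$ along
$D_c$, and the points on the new component are those labeled by $S$. Each
fiber of $X_D[n]^+$ comes from a fiber of $X_D^{[n]+}$ by expansions along
points.

\subsection{Comparison with the families of Kim and Sato}

The charts \eqref{smoothchart} and \eqref{nodechart} show that the blowup of
$(z,s)$ commutes with the later base changes. So for $e=l$ or $m$, the
variety $W_e$ is obtained from $Y_e\times X$ by blowing up the loci
$\Sigma_o\times_{Y_e}E_A$ in turn, for $A=A_1,\dots,A_e$. Each of these
centers is irreducible, and no earlier center lies over a general point of
$E_A$. Hence it is the proper transform of $E_A\times D_c$ if
$A=S\cup\{c\}$, and of the graph of $x_o:E_A\ra X$ if $A=I$. These are the
transforms of $D_{c,S\cup\{n+1\}}$ and $\Delta_{I\cup\{n+1\}}$. Thus $W_l$
and $W_m$ are the ``universal'' families defined in \cite[2.2, 2.3]{KS}.

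\subsection{Remark}\label{units}

The convention for noncomplete $D$ cannot be dropped. Let $X=\CC^*\times\CC$
with coordinates $(y,z)$, let $D=\{z=0\}$, and let $n=1$. The fiber of
$X_D^{[1]+}$ over $(1,0)$ is $X\cup(D\times\PP^1)$, with the labeled point at
$(y,z')=(1,1)$. The map $(y,z')\mapsto(y,yz')$, extended by the identity on
$X$, is a nontrivial automorphism over $X$ that fixes this point and the copy
of $D$.

\subsection{Example}

Let $X=\CC^2$, $D=D_c=\{z=0\}$ and $n=2$. The first center is $z_1=z_2=0$. In
the chart $z_1=s$, $z_2=st$ we have $z'_1=1$ and $z'_2=t$, so
\[
V'_{\{1,c\}}=\emptyset,\qquad V'_{\{2,c\}}=\{t=0\},\qquad
V'_{\{1,2\}}=\{y_1=y_2,\ t=1\}.
\]
The ideal of $\Delta_{\{1,2\}}$ becomes $(y_2-y_1,\,s(t-1))$, which is not an
invertible multiple of $(y_2-y_1,\,t-1)$. So Proposition \ref{step} (3) fails
for clusters of different kinds, and this is why the definition of $X_D[n]$
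takes two steps (compare \cite[3.3]{KS}). Transversality is preserved
regardless of kind, so one induction serves for both theorems.

\end{document}
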